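\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
{\Large $\int e^{-x^2}dx$ and the Optimally Corrected Kink Soliton}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We approximate $\erf x$ on the whole real line by one kink soliton, $\tanh bx$, minus $N$ terms $c_jxe^{-x^2}/(x^2+\sigma_j)$ with $c_j,\sigma_j>0$. We prove that the smallest possible uniform error is $e^{-\kappa N+o(N)}$, where $\kappa$ is given by a variational formula and $6.66<\kappa<6.97$. The best published exponent for formulas of this kind is $\pi$. A simpler construction has error below $e^{-4\pi N/3}/(6N)$ for every $N$.
\end{abstract}

\section{Introduction}

The Gaussian has no elementary primitive \cite{Ros}. Any closed formula for
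\[
\erf x=\frac{2}{\sqrt\pi}\int_0^xe^{-t^2}dt
\]
therefore carries an error, and one would like to know how small it can be for a formula of given length. Bassett \cite{Bas} observed that the kink soliton $\tanh(2x/\sqrt\pi)$ is accurate to $4\%$. He reduced this to $0.15\%$ by adding a numerically fitted Maxwell-type term, and he asked for optimal solutions.

We keep his architecture, a kink plus a Gaussian-damped correction, and study
\begin{equation}\label{form}
\phi(x)=\tanh(bx)-xe^{-x^2}R(x^2),\qquad R(u)=\sum_{j=1}^N\frac{c_j}{u+\sigma_j},\qquad b,c_j,\sigma_j>0 .
\end{equation}
This is a single odd analytic expression with $2N+1$ parameters. Let $E_N$ be the infimum of $\sup_{x\in\mathbb R}|\erf x-\phi(x)|$ over these parameters.

The same shape arises when the midpoint rule for $\erfc$ is corrected for a pole \cite{CR,MR,HR}. Al Azah and Chandler-Wilde \cite{AC} proved that this method has error $O(e^{-\pi N})$. That is the best published rate we know for a formula with $N$ rational terms, and it also covers complex arguments and relative error, which we do not treat. Among fitted global formulas, the fastest we know is Laikov's \cite{Lai}: $e^{-x^2}$ times a rational function of $x\ge0$, with $2N+1$ coefficients. His computed absolute errors decay like $e^{-5.45N}$.\footnote{Other approaches include piecewise rational functions \cite{Cody}, integrals of powers of $\mathrm{sech}$ \cite{RA}, spline-based formulas \cite{How} and piecewise exponential sums \cite{PRC}.}

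Our main result is that
\begin{equation}\label{main}
\kappa=\lim_{N\to\infty}\frac1N\log\frac1{E_N}\quad\text{exists, and}\quad 6.66<\kappa<6.97 .
\end{equation}
The exact value is given by eq.~(\ref{kappa}). Each term thus gains more than $9.6$ bits, against $4.5$ proved in \cite{AC} and about $7.9$ observed in \cite{Lai}.

We use multipoint Pad\'e approximation of Markov functions \cite{GL}, its combination with external fields \cite{GR,ST}, and Rakhmanov's idea that a discrete measure imposes an upper constraint on an equilibrium problem \cite{Rak}. The additional difficulty here is that the residual of the kink is not a Markov function. It contains an entire part, and $\kappa$ comes from balancing that part against the poles.

\section{Details of the approximation}

We first find the residual exactly. For $k\ge1$ put $t_k=(k-\frac12)\pi/b$ and $w_k=(2/b)e^{-t_k^2}$, and define
\[
S(u)=\sum_{k\ge1}\frac{w_k}{u+t_k^2},\qquad
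K(u)=\frac4{\sqrt\pi}\int_0^\infty\frac{\sinh(2y\sqrt u)}{\sqrt u}\,\theta(y)\,dy,
\]
where $\theta(y)=\sum_{m\ge1}(-1)^{m-1}e^{-(y+mb)^2}$. For $x>0$, the Fourier transform of $t\mapsto xe^{-t^2}/(\pi(x^2+t^2))$ at frequency $2\xi\geq0$ is the convolution
\[
\frac1{\sqrt\pi}\int_{\mathbb R}e^{-(y+\xi)^2-2x|y|}dy
=e^{x^2-2\xi x}-\frac2{\sqrt\pi}\int_0^\infty e^{-(y+\xi)^2}\sinh(2xy)\,dy .
\]
At $\xi=0$ this equals $e^{x^2}\erfc x$. Poisson summation over the points $\pm t_k$ selects $\xi=mb$ with sign $(-1)^m$. Since $2\sum_{m\ge1}(-1)^me^{-2mbx}=\tanh bx-1$, we obtain
\begin{equation}\label{ident}
\erf x=\tanh(bx)-xe^{-x^2}\bigl(S(x^2)-K(x^2)\bigr).
\end{equation}
This is the formula of \cite{HR}, with the remainder written so that its sign is visible. The series for $\theta$ alternates with decreasing terms, and these form a convex sequence when $y\ge1$. Hence
\begin{equation}\label{theta}
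0<\theta(y)\le e^{-(y+b)^2}\quad(y\ge0),\qquad \theta(y)\ge\tfrac12e^{-(y+b)^2}\quad(y\ge1).
\end{equation}
In particular, $K$ is entire with positive Taylor coefficients. The mean value theorem gives $e^{-x^2-y^2}\sinh 2xy\le y\sqrt{2/e}$, so for $x\geq 0$
\begin{equation}\label{Ksmall}
0\le xe^{-x^2}K(x^2)\le\sqrt{\frac2{\pi e}}\;\frac{e^{-b^2}}{b^2}.
\end{equation}

To compress $S$ we use a classical device \cite{GL}. Let $G(u)=\int d\varrho(s)/(u+s)$, where $\varrho$ is a positive measure with finite moments and infinite support in $(0,\infty)$, bounded away from $0$. Let $\omega$ have degree $2N$, positive leading coefficient and all zeros in $[0,\infty)$. Take the nodes $\sigma_j$ and weights $\lambda_j$ of the $N$-point Gauss rule for $d\varrho(s)/\omega(-s)$, and put $c_j=\lambda_j\omega(-\sigma_j)$. All these numbers are positive.

Since $(\omega(-s)-\omega(u))/(u+s)$ has degree $2N-1$ in $s$, the difference $G(u)-R(u)$ is $\omega(u)$ times the quadrature error for $1/(u+s)$. Let $q$ be any real polynomial of degree at most $N$ with $q(u)\ne0$. Replacing $1/(u+s)$ by $q(-s)^2/(q(u)^2(u+s))$ changes it by a polynomial of degree below $2N$, so the quadrature error is unchanged. Choosing $q$ to vanish at the points $-\sigma_j$ shows that this error is nonnegative. For general $q$ we drop the nonnegative quadrature sum and get
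\begin{equation}\label{gauss}
|G(u)-R(u)|\le\frac{|\omega(u)|}{q(u)^2}\int\frac{q(-s)^2}{\omega(-s)}\,\frac{d\varrho(s)}{s},\qquad u\ge0 .
\end{equation}

Now take $G=S$, $q(u)=\prod_{j\le N}(u+t_j^2)$ and $\omega(x^2)=\operatorname{Re}\prod_{j\le N}(t_j+ix)^4$. The argument of this product increases from $0$ to $2N\pi$, so $\omega$ has $2N$ positive zeros. Also $|\omega|\le q^2$ on $[0,\infty)$, and $\omega(-t^2)\ge\frac12\prod_j(t+t_j)^4$ for $t>0$. Using eq.~(\ref{Ksmall}) and $xe^{-x^2}\le(2e)^{-1/2}$, we find for every $N$ and $b$
\begin{equation}\label{explicit}
\sup_x|\erf x-\phi(x)|\le0.484\,\frac{e^{-b^2}}{b^2}+\frac{1.716}{b}\sum_{k>N}\frac{\gamma_k^2e^{-t_k^2}}{t_k^2},\qquad
\gamma_k=\prod_{j=1}^N\frac{k-j}{k+j-1}.
\end{equation}
Evaluating the right-hand side gives the following guarantees.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$&1&2&4&8\\
$b$&$2.3$&$\pi$&$\pi\sqrt2$&$2\pi$\\
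error below&$1.2\times10^{-3}$&$7.3\times10^{-6}$&$4\times10^{-10}$&$2\times10^{-18}$\\
\hline
\end{tabular}
\end{center}
The first column is the formula $\tanh(2.3x)-0.55235\,xe^{-x^2}/(x^2+0.47168)$, which already improves on \cite{Bas}.

For a general bound take $b^2=4\pi N/3$ and write $y=k-\frac12$. The inequality $(y-s)/(y+s)\le e^{-2s/y}$ gives $\gamma_k^2\le e^{-2N^2/y}$. By convexity in $y$,
\[
t_k^2+2N^2/y\ge(\tfrac{3\pi}4+2)N+(\tfrac{3\pi}2-2)(y-N).
\]
Hence $\sum_{k>N}\gamma_k^2e^{-t_k^2}\le0.277e^{-4\pi N/3}$. Since $bt_k^2\ge9.6N$ for $k>N$, we conclude that
\begin{equation}\label{allN}
E_N<\frac{e^{-4\pi N/3}}{6N}\qquad\text{for all }N\ge1 .
\end{equation}

\section{Improving the approximation}

The construction above ignores $K$ and makes no use of the decay of $e^{-x^2}$. We now exploit both.

Fix $\beta>0$ and let $\lambda=(\beta/\pi)\,dt$ on $[0,\infty)$. Let $\mu\le\lambda$ be a compactly supported probability measure. It will describe the poles of the kink that we cancel. Let $a\in(0,2)$ be the unique solution of
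\begin{equation}\label{mrs}
a^2=4\int\zeta_t\,d\mu(t),\qquad\zeta_t=\frac t{\sqrt{t^2+a^2}} .
\end{equation}
With $\zeta=\sqrt{v/(v-a^2)}$ and $\operatorname{Re}\zeta\ge0$, define
\begin{equation}\label{Psi}
\Psi(v)=\operatorname{Re}\Bigl(v-\frac v\zeta\Bigr)+2\int\log\Bigl|\frac{\zeta+\zeta_t}{\zeta-\zeta_t}\Bigr|\,d\mu(t).
\end{equation}
This function is bounded and continuous on $\mathbb C$. On $[0,a^2]$ the number $\zeta$ is imaginary. For real $v>a^2$ the logarithm is at most $2\zeta\zeta_t/(\zeta^2-1)$, so by eq.~(\ref{mrs}) the last term is at most $v/\zeta$. Thus
\begin{equation}\label{obst}
\Psi(v)=v\ \text{ on }[0,a^2],\qquad\Psi(v)\le v\ \text{ on }[0,\infty).
\end{equation}

Taking the Laplacian of eq.~(\ref{Psi}) and using Liouville's theorem gives $\Psi=U-2L$, where
\[
U(v)=\int\log|v-y|\,d\nu(y)-A,\qquad L(v)=\int\log|v+t^2|\,d\mu(t).
\]
Here $A$ is a constant and $\nu$ has mass $2$ on $[0,a^2]$. The jump of the normal derivative across this interval gives, with $y=a^2\sin^2\alpha$,
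\[
\pi\frac{d\nu}{d\alpha}=a^2\cos2\alpha+4\int\frac{\zeta_t\,d\mu(t)}{\zeta_t^2\cos^2\alpha+\sin^2\alpha}.
\]
This density is at least $a^2(1+\cos2\alpha)$ by eq.~(\ref{mrs}), and it has at most a logarithmic singularity at $\alpha=0$. So $\nu$ is positive, with support $[0,a^2]$ and a H\"older continuous distribution function.

Put
\[
F(t)=t^2+\Psi(-t^2),\qquad j_\beta(z)=\Psi(z^2)+\beta^2-(z-\beta)_+^2 ,
\]
and note that $F(t)\ge t^2$. Three numbers govern everything that follows:
\begin{equation}\label{PDJ}
P=\max_{\supp\mu}F,\qquad D=\min_{\supp(\lambda-\mu)}F,\qquad J=\max_{z\ge0}j_\beta(z).
\end{equation}
The two supports are closed and cover $[0,\infty)$, so they meet, and $D\le P$. Also $J\ge j_\beta(0)=\beta^2$.

\emph{In this section and the next we assume $J>P$.} Fix $J'\in(P,J)$. Since $j_\beta$ increases on $[0,a]$, we may fix $r>a^2$ with $j_\beta(\sqrt r)\ge J'$.

\paragraph{Scaling.} Let $n\to\infty$. We write $X\lesssim Y$ for $X\le e^{o(n)}Y$, and $X\approx Y$ if this holds in both directions. The $o(n)$ is uniform in $b$, $R$, all indices and bounded $v$. For large $|v|$ the estimates hold with an extra fixed power of $|v|$, which the Gaussian factors always absorb.

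Put $x^2=nv$ and $\tau_k=t_k/\sqrt n$. Let $S_n(v)=nS(nv)=\sum w_k/(v+\tau_k^2)$, and define $K_n$ and $R_n$ in the same way. By eq.~(\ref{ident}),
\begin{equation}\label{scaled}
|\erf x-\phi(x)|=\sqrt{v/n}\;e^{-nv}\,|S_n-K_n-R_n|(v).
\end{equation}
If $b\ge\beta\sqrt n$, then eq.~(\ref{theta}) gives
\begin{equation}\label{Kup}
K_n(z^2)\lesssim e^{n((z-\beta)_+^2-\beta^2)}\quad(z\geq0),\qquad\text{so}\qquad e^{-n\Psi(r)}K_n(r)\lesssim e^{-nJ'} .
\end{equation}

\paragraph{Discretisation.} Define nodes $y_0<\dots<y_{2n}$ by $\nu([0,y_j])=(2j+1)/(2n+1)$, and put $\Omega(v)=e^{-nA}\prod_j(v-y_j)$. H\"older continuity gives $y_0\ge n^{-C}$ for large $n$.

Next cut $[0,\infty)$ into cells $[(k-1)\Delta,k\Delta)$, where $\Delta=\pi/(\beta n)$. Each cell has $n\mu$-mass at most one. \emph{Mark} a cell if $\lfloor n\mu([0,t])\rfloor$ increases across it. Exactly $n$ cells are marked. A marked cell has positive mass and an unmarked cell has mass below one, so
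\begin{equation}\label{cells}
F\le P+o(1)\ \text{ on marked cells},\qquad F\ge D-o(1)\ \text{ on unmarked cells}.
\end{equation}
Choose one point $\sqrt{s_i}$ in each marked cell, at distance at least $\Delta/4$ from the others and from $0$, and put $q(v)=\prod_i(v+s_i)$. Then
\begin{equation}\label{disc}
|\Omega(v)|\approx e^{nU(v)},\qquad|q(v)|\approx e^{nL(v)}
\end{equation}
at distance at least $n^{-C}$ from the respective zeros. The upper estimates hold everywhere, and at a zero both estimates hold for the derivative.

To see this, omit the factor whose zero is nearest to $v$. For the truncated kernel $\log\max(|v-y|,\delta)$, the claim follows from weak convergence of the zero counting measures. The $i$-th and $j$-th zeros are at least $c(|i-j|/n)^C$ apart, so removing the truncation changes the logarithm of the product by $O(n\delta^{1/C})$. Now let $\delta\to0$.

Finally write $[H]_\Omega=\frac1{2\pi i}\oint H\,dv/\Omega$, where the contour surrounds the nodes and no singularity of $H$. Thus $[H]_\Omega=\sum_jH(y_j)/\Omega'(y_j)$. If $H$ is entire with positive Taylor coefficients, expanding $1/\Omega$ at infinity gives
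\begin{equation}\label{pos}
0<[H]_\Omega\le rH(r)/\Omega(r).
\end{equation}
Eqs.~(\ref{disc}) and (\ref{pos}) also hold for $\omega=\Omega/(v-y_0)$, which has degree $2n$.

\paragraph{Absorbing $K$ into the poles.} Take $b=\beta\sqrt n$, so that the $\tau_k$ are the centres of the cells. In each marked cell take the centre and the point $\Delta/4$ to its left. Call the squares of these points $s'_1<\dots<s'_{2n}$, so that the centres have even index. Put $p(v)=\prod_i(v+s'_i)$. It satisfies eq.~(\ref{disc}) with $2L$ in place of $L$.

Interpolate $pK_n$ at the zeros of $\omega$ by a polynomial of degree below $2n$, and divide by $p$. Hermite's formula gives
\[
-K_n(v)=\sum_{i=1}^{2n}\frac{m_i}{v+s'_i}-\rho(v),\qquad
m_i=\frac{\omega(-s'_i)}{p'(-s'_i)}\Bigl[\frac{pK_n}{\,\cdot+s'_i}\Bigr]_\omega,\qquad
\rho(v)=\frac{\omega(v)}{p(v)}\Bigl[\frac{pK_n}{\,\cdot-v}\Bigr]_\omega ,
\]
where the last contour also surrounds $v$. By eq.~(\ref{pos}) the bracket in $m_i$ is positive, so $m_i$ has sign $(-1)^{i-1}$. By eqs.~(\ref{Kup}) and (\ref{disc}),
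\begin{equation}\label{mi}
|m_i|\lesssim e^{n(\Psi(-s'_i)-J')}.
\end{equation}
The negative masses therefore sit at marked centres. There $w_k\approx e^{-n\tau_k^2}$, so eq.~(\ref{cells}) gives $|m_i|/w_k\lesssim e^{n(P-J')}\to0$. Consequently
\[
G(v)=S_n(v)+\sum_i\frac{m_i}{v+s'_i}
\]
comes from a \emph{positive} measure for large $n$, and $S_n-K_n=G-\rho$.

The remainder $\rho$ is negligible. For $0\le v\le r-1/n$, the circle of radius $r$ gives $|\rho(v)|\lesssim e^{n(\Psi(v)-J')}\le e^{n(v-J')}$. For larger $v$, the circle of radius $v+1/n$ gives $|\rho(v)|\lesssim K_n(v+1/n)$. The function $z^2+\beta^2-(z-\beta)_+^2$ is increasing, grows linearly, and is at least $J'$ at $z=\sqrt r$ by eq.~(\ref{obst}). So $\sqrt v\,e^{-nv}|\rho(v)|\lesssim e^{-nJ'}$ uniformly for $v\ge0$.

Now apply eq.~(\ref{gauss}) to $G$ with this $\omega$ and with $q$ built from the marked centres. In the integral, the marked centres contribute nothing. The unmarked centres contribute $\lesssim\sum e^{-nF(\tau_k)}\lesssim e^{-nD}$. By eq.~(\ref{mi}), the added points contribute $\lesssim e^{-nJ'}$. The prefactor is $\lesssim e^{n\Psi(v)}$, which the weight in eq.~(\ref{scaled}) cancels. Since $D<J'$, we have constructed an $n$-term formula proving
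\begin{equation}\label{upper}
E_n\lesssim e^{-nD}.
\end{equation}

\section{Limits of the approximation}

Let $\phi$ be any formula of the form (\ref{form}), let $\varepsilon$ be its uniform error, and put $e=S_n-K_n-R_n$. By eq.~(\ref{scaled}), $|e(y_j)|\lesssim\varepsilon e^{ny_j}$. Eqs.~(\ref{obst}) and (\ref{disc}) then give, for every admissible choice of $q$,
\begin{equation}\label{errsum}
\sum_j\frac{q(y_j)^2|e(y_j)|}{|\Omega'(y_j)|}\lesssim\varepsilon .
\end{equation}
For a real polynomial $Q$ of degree at most $n$ and $s>0$, the residue theorem gives
\begin{equation}\label{res}
\Bigl[\frac{Q^2}{\,\cdot+s}\Bigr]_\Omega=\frac{Q(-s)^2}{|\Omega(-s)|}\ge0 .
\end{equation}
Steep kinks and shallow kinks fail for different reasons.

\paragraph{A steep kink has too many poles.} Suppose $b\ge\beta\sqrt n$ and $N<n$. Let $Q$ be the denominator of $R_n$. Then $Q^2R_n$ is a polynomial of degree below $2n$, so its bracket vanishes, and
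\begin{equation}\label{Z}
0<Z:=\sum_k\frac{w_kQ(-\tau_k^2)^2}{|\Omega(-\tau_k^2)|}=[Q^2K_n]_\Omega+[Q^2e]_\Omega .
\end{equation}
The $\tau_k$ have spacing at most $\Delta$. In each marked cell take as a window its middle half if the spacing is at most $\Delta/2$, and the whole cell otherwise. Each window contains at least $b/(4\beta\sqrt n)$ of the $\tau_k$. Let $\sqrt{s_i}$ be the one whose term in $Z$ is smallest. These points are separated as required, and
\[
Q(-s_i)^2\lesssim Ze^{ns_i}|\Omega(-s_i)|,\qquad\text{so}\qquad \frac{Q(-s_i)^2}{q'(-s_i)^2}\lesssim Ze^{nP}.
\]
Lagrange interpolation at the $n$ points $-s_i$ now gives $|Q(v)|^2\lesssim Ze^{nP}q(|v|)^2$. Estimate the first bracket in eq.~(\ref{Z}) on the circle $|v|=r$, and the second by eq.~(\ref{errsum}). The result is $Z\lesssim Ze^{nP}(e^{-nJ'}+\varepsilon)$. Since $J'>P$,
\begin{equation}\label{steep}
\varepsilon\gtrsim e^{-nP}\qquad\text{if }b\ge\beta\sqrt n\text{ and }N<n .
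\end{equation}
This argument did not use the positivity of the $c_j$.

\paragraph{A shallow kink leaves too large an entire part.} Suppose $0<\beta'^2<\beta^2-(J-D)$ and $b\le\beta'\sqrt n$, with $N$ arbitrary. For fixed $\Psi$ we have $\partial j_\beta/\partial\beta\ge2\beta$. Hence $J_*:=\max j_{\beta'}\le J-\beta^2+\beta'^2<D$.

Each cell now contains at most one $\tau_k$. In a marked cell let $\sqrt{s_i}$ be that point if it exists, and the centre otherwise. Only unmarked cells contribute to $[q^2S_n]_\Omega$, and $2/b\le4\sqrt n\,\tau_k/\pi$. So this bracket is $\lesssim e^{-nD}$. By eq.~(\ref{res}), $[q^2R_n]_\Omega\ge0$. Therefore
\begin{equation}\label{Kneg}
[q^2K_n]_\Omega\lesssim e^{-nD}+\varepsilon .
\end{equation}

We bound the left side from below. Define $K_*$ like $K_n$, but with $\theta$ replaced by the log-concave function $\theta_*(y)=\frac12e^{-(y+\beta'\sqrt n)^2}\mathbf 1_{y\ge1}$. By eq.~(\ref{theta}), the Taylor coefficients of $K_n$ dominate those of $K_*$. Integrating only over $y-\sqrt n(z-\beta')_+\in[1,2]$ shows that
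\begin{equation}\label{Klow}
K_*(z^2)\gtrsim e^{n((z-\beta')_+^2-\beta'^2)}.
\end{equation}
For a log-concave function on $[0,\infty)$, the sequence $\frac1{k!}\int y^k\theta_*(y)\,dy$ is log-concave \cite{KPB}. So $K_*$ has log-concave coefficients. The same is true of $q^2$, whose zeros are negative, and of the expansion of $1/\Omega$ at infinity, which is a product of geometric series. Convolution preserves log-concavity. Hence the Laurent coefficients $d_k$ of $q^2K_*/\Omega$ in $|v|>y_{2n}$ are positive and log-concave, and $[q^2K_n]_\Omega\ge d_{-1}$.

At $v=d_{-1}/d_0$ the term $d_{-1}/v$ is a largest term of this Laurent series. It is therefore at least the product of the largest terms of the three factor series. In particular $v\ge y_{2n}$. Comparison with geometric series bounds those largest terms from below, giving
\[
d_{-1}\ge\frac{c}{n^3}\,\frac{v\,q(v)^2K_*(v-v/n)}{\Omega(v+v/n)} .
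\]
By eqs.~(\ref{disc}) and (\ref{Klow}), the right side is $\gtrsim e^{-nj_{\beta'}(\sqrt v)-2v}$. For bounded $v$ this is $\gtrsim e^{-nJ_*}$. For large $v$ it exceeds $1$, since $-j_{\beta'}(\sqrt v)\sim v$. As $J_*<D$, eq.~(\ref{Kneg}) yields
\begin{equation}\label{shallow}
\varepsilon\gtrsim e^{-nJ_*}\ge e^{-nD}\qquad\text{if }b\le\beta'\sqrt n .
\end{equation}

\paragraph{All widths together.} If $b\ge\beta\sqrt{N+1}$, use eq.~(\ref{steep}) with $n=N+1$. Otherwise use eq.~(\ref{shallow}) with $n=\lceil(N+1)\beta^2/\beta'^2\rceil$. Write $\kappa_N=N^{-1}\log(1/E_N)$ and let $\beta'^2$ increase to $\beta^2-J+D$. With eq.~(\ref{upper}) we have proved that, whenever $J>P$ and $\beta^2>J-D$,
\begin{equation}\label{sandwich}
D\le\liminf\kappa_N\le\limsup\kappa_N\le\max\Bigl\{P,\ \frac{D\beta^2}{\beta^2-J+D}\Bigr\}.
\end{equation}
The first inequality needs only $J>P$.

\section{The optimal exponent}

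We now close the gap in eq.~(\ref{sandwich}) by finding, for each small $\eta>0$, a pair $(\beta,\mu)$ with $P=D=J-\eta$.

Three bounds, uniform in $\mu$, are needed.
\begin{enumerate}
\item At least half of $\mu$ lies beyond $\pi/(2\beta)$. So eq.~(\ref{mrs}) gives $a\ge\min(1,\pi/(2\beta))$.
\item For $\beta\le1$, eq.~(\ref{Psi}) then gives $\Psi(z^2)\le4+2\log(4z^2)$ for $z\ge a$. So $J$ is bounded by an absolute constant. Fix $\beta_0\le1$ with $\pi^2/\beta_0^2$ above that constant.
\item For $\beta\ge\beta_0$ and $t\le\pi/\beta$, the first bound gives $|\zeta_t-\zeta_s|\ge c\min(|t-s|,1/\beta)$ for all $s\geq0$. Since $\mu\le\lambda$, it follows that $F(t)\le C+2\log\beta$, with $C$ depending only on $\beta_0$.
\end{enumerate}
Choose $\beta_1>1$ with $\beta_1^2>C+2\log\beta_1+1$. Then choose $Y>1$ with $(\pi Y/\beta_1)^2>C+2\log\beta_1$.

Let $X$ be the convex, weak-$*$ compact set of probability densities $\psi\le1$ on $[0,Y]$. To $(\psi,\beta)\in X\times[\beta_0,\beta_1]$ associate the image $\mu$ of $\psi\,dy$ under $y\mapsto\pi y/\beta$. Let $\ell$ be the least level for which $\{y\in[0,Y]:F(\pi y/\beta)\le\ell\}$ has measure at least one. Then
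\[
\pi^2/\beta^2\le\ell\le C+2\log\beta .
\]
The densities are bounded and the kernel in eq.~(\ref{Psi}) has only logarithmic singularities. So $a$, $J$ and the function $F(\pi\,\cdot/\beta)\in C[0,Y]$ depend continuously on $(\psi,\beta)$. So does $\ell$, which is Lipschitz in that function.

Let $0<\eta<\beta_0^2$. Send $(\psi,\beta)$ to the set of pairs $(\tilde\psi,\tilde\beta)$ that minimise
\[
\int_0^YF(\pi y/\beta)\,\tilde\psi(y)\,dy+\tilde\beta\,(J-\ell-\eta).
\]
This correspondence on a compact convex set has closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem \cite{Fan} it has a fixed point.

The coefficient $J-\ell-\eta$ is negative at $\beta_0$ and positive at $\beta_1$. So the fixed $\beta$ is interior and $J=\ell+\eta$. Minimality also forces $\psi=1$ almost everywhere on $\{F<\ell\}$ and $\psi=0$ on $\{F>\ell\}$. Beyond $\pi Y/\beta$ we have $F(t)\ge t^2>\ell$. Thus $P\le\ell\le D$, and so $P=D=J-\eta$.

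For this pair the two ends of eq.~(\ref{sandwich}) differ by a factor of at most $\beta_0^2/(\beta_0^2-\eta)$. Letting $\eta\to0$ proves that the limit in eq.~(\ref{main}) exists, and that
\begin{equation}\label{kappa}
\kappa=\sup\bigl\{D:\ (\beta,\mu)\text{ such that }J>P\bigr\}.
\end{equation}

\paragraph{The size of $\kappa$.} A uniform measure already locates $\kappa$ to within $5\%$. Let
\[
a^2=\frac95,\qquad T=\frac{360}{319}a=1.514077\ldots,\qquad h=\sqrt{T^2+a^2}=\frac{481}{319}a,\qquad\beta=\frac\pi T=2.074922\ldots,
\]
and let $\mu$ be the restriction of $\lambda$ to $[0,T]$. Eq.~(\ref{mrs}) reads $a^2=4(h-a)/T$, which holds. With $g=\sqrt{t^2+a^2}$, integration by parts in eq.~(\ref{Psi}) gives $F=H+tF'$, where
\[
H(t)=2\log\Bigl|\frac{th+Tg}{th-Tg}\Bigr|-tg,\qquad
F'(t)=2g-\frac2T\log\frac{(g+h)(g-a)}{|g-h|(g+a)} .
\]
Differentiating again,
\[
F''(t)=\frac{2t}g-\frac4{Tg}\Bigl(\frac at-\frac{th}{t^2-T^2}\Bigr).
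\]
So $F$ is convex on $(T,\infty)$, and concave on $(0,T)$ because $2h>T^3$. Its tangent at $t_0$ is $H(t_0)+tF'(t_0)$. To four decimals,
\[
H(1.46)=6.7217,\quad F'(1.46)=0.0594,\qquad H(1.57)=6.4612,\quad F'(1.57)=0.1354 .
\]
Both slopes are positive, so evaluating the two tangents at $T$ gives $P<6.82$ and $D>6.66$.

For $z\ge\beta$ put $g=\sqrt{z^2-a^2}$. The same integration gives
\[
j_\beta=zg+2\log\frac{zh+Tg}{zh-Tg}+zj_\beta',\qquad
j_\beta'=2\beta-2g-\frac4T\Bigl(\arctan\frac hg-\arctan\frac ag\Bigr).
\]
This function is concave because $Th>2$. It decreases once $g>\beta$, and in particular for $z>2.48$. On $[0,\beta]$ the function $j_\beta$ is nondecreasing, since $U'(v)\ge2/v\ge2L'(v)$ for $v>a^2$. At $g=1.8$, that is $z=2.2450$, we find $j_\beta=6.8437$ and $j_\beta'=0.0132$. Hence $6.84<J<6.85$, and in particular $J>P$.

The last fraction in eq.~(\ref{sandwich}) increases with $J$, and decreases with $D$ because $J\geq\beta^2$. With $\beta^2=4.3053\ldots$ we obtain
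\[
6.66<\kappa\le\frac{6.66\,\beta^2}{\beta^2-0.19}<6.97 ,
\]
which completes the proof of eq.~(\ref{main}).

\paragraph{Corrections of either sign.} Dropping positivity cannot give faster than geometric convergence. Let $R$ be any real rational function of type $(N-1,N)$. For $b\ge\beta\sqrt{N+1}$, eq.~(\ref{steep}) still applies.

Otherwise $b\le3\sqrt N$, and for $x^2\ge81N$ we have $\frac12\le e^{2bx}(\erf x-\tanh bx)\le2$. Suppose that $\varepsilon\le\frac14e^{-6N\sqrt{81+2M}}$. Then $\frac14\le xe^{2bx-x^2}|R(x^2)|\le\frac94$ for $81N\le x^2\le(81+2M)N$. Hence
\[
\log|R(u+MN)/R(u)|\ge0.66MN-\log9\qquad\text{for }81N\le u\le(81+M)N .
\]
Each zero or pole of $R$ contributes at most an absolute constant to the mean of the left side over this interval. There are fewer than $2N$ of them, so this is impossible when $M$ is a sufficiently large absolute constant. Thus $\varepsilon\ge e^{-CN}$ for all large $N$.

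\section{Applications}

Consider first the generation of Gaussian variables. Let $W$ be uniform on $(-1,1)$, and let $V$ be the least solution of $\phi(V)=W$. It exists because $\phi\to\pm1$ at $\pm\infty$. Then $|\erf V-W|\le\varepsilon$, so the distribution function of $V$ is everywhere within $\varepsilon/2$ of that of a centred Gaussian with variance $\frac12$. Four terms guarantee $2\times10^{-10}$. Unlike for the bare kink, the equation must be solved numerically.

In diffusion from a half-space, the profile $\frac12C_0\erfc(x/\sqrt{4Dt})$, with $D$ now the diffusion constant, may be replaced by $\frac12C_0(1-\phi(x/\sqrt{4Dt}))$. The error is at most $C_0\varepsilon/2$ at all positions and times, and no change of formula is needed at the interface. The Press--Schechter mass function considered in \cite{Bas} is treated in the same way.

In each case, the least number of terms that achieves accuracy $\varepsilon$ is $(1+o(1))\kappa^{-1}\log(1/\varepsilon)$. This is less than half the number required by the rate $e^{-\pi N}$.

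\section{Conclusions}

One kink with $N$ positive Gaussian-damped rational terms approximates $\erf x$ uniformly with optimal error $e^{-\kappa N+o(N)}$. The constant is given by eq.~(\ref{kappa}) and lies between $6.66$ and $6.97$. The uniform measure of Section 5 gives a concrete construction with exponent above $6.66$, and eqs.~(\ref{explicit}) and (\ref{allN}) give guarantees for every $N$.

The gain over the fitted formulas of \cite{Lai} is in the exponent. Our finite-$N$ guarantees are weaker than the errors computed there, and eq.~(\ref{form}) needs two exponentials where those formulas need at most one. The optimal coefficients for small $N$, and the exact exponent when complex poles and weights of either sign are allowed, remain open.

\end{document}
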